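\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}

\newcommand{\R}{\mathbb R}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title{Stretched-Exponential Critical-Threshold Instability\\ for Every Erasure-Robust Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
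\maketitle

\begin{abstract}
Balan and Wang conjectured that real phase retrieval from $2M-1$ measurements is exponentially unstable for every measurement matrix. We prove a stretched-exponential form of this conjecture for every numerically erasure-robust matrix. Suppose that $A\in\R^{(2M-1)\times M}$ has least singular value at least $\norm A/\kappa$ after any fraction $p$ of its rows is deleted. Then, for large $M$,
\[
 \omega(A)\le \exp(-M^{c})\max_k\norm{A_k},\qquad c=c(p,\kappa)>0,
\]
where $\omega(A)$ is the Balan--Wang stability parameter. The matrix is deterministic and is subject to no other assumption.

The proof extracts randomness from the choice of a minor. A decoding argument shows that the rows of a random minor have large entropy and are nearly independent. Further pivoting converts this entropy into a small-ball estimate at a polynomial scale. The main analytic step shows that such an estimate forces the low-dimensional projections of a row to be smooth down to a stretched-exponential scale. A second-moment argument then produces a nearly singular minor.
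\end{abstract}

\section{Introduction}

In real phase retrieval one observes $|Ax|$, where $A\in\R^{N\times M}$ has rows $A_1,\dots,A_N$, and seeks $x\in\R^M$ up to sign. The least number of measurements that can determine every signal is
\[
 N=2M-1,
\]
and a generic matrix with this many rows does so; see \cite{BCMN}. Balan and Wang \cite{BW} measured the stability of the recovery by
\[
 \omega(A):=\min_{S\subset[N]:\ \rank(A_S)<M}\sigma_M(A_{S^c}).
\]
They conjectured that there are absolute constants $C$ and $\beta<1$ such that every full-spark $A\in\R^{(2M-1)\times M}$ satisfies
\begin{equation}\label{eq:conj}
 \omega(A)\le C\beta^M\max_k\norm{A_k}.
\end{equation}
This is Conjecture~20 in \cite{RS101}.

For random matrices the problem is now well understood. In the Gaussian case Shmalo \cite{Shm} proved that $\omega(A)=4^{-M+o(M)}$, and H\"aggblom \cite{Hag} independently located $\omega(A)$ at the scale $\bigl(\sqrt M\binom{2M-1}{M}\bigr)^{-1}$. The exponential rate was extended to subgaussian entries with bounded density in \cite{YWS,WHY}. Earlier exponential bounds for Gaussian submatrices are due to Rademacher and Shu \cite{RSh}. These arguments rely on independent entries with a density. The conjecture concerns matrices with no randomness, and for general matrices the published upper bounds that we know of are polynomial in $M$ \cite{BW}.

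We treat the numerically erasure-robust frames of Fickus and Mixon \cite{FM}, together with the dual class. Fix $p\in(0,1/2)$ and $\kappa\ge1$, and consider the conditions
\begin{align}
 \sigma_M(A_{F^c})&\ge\norm A/\kappa
 &&\text{for every $F\subset[N]$ with $|F|\le pN$},\label{eq:nerf}\\
 \norm{A^\top y}&\ge\norm A\norm y/\kappa
 &&\text{for every $y$ with at most $pN$ nonzero entries}.\label{eq:rip}
\end{align}
The first says that a fixed fraction of the measurements can be erased safely. The second is a restricted isometry condition of linear order. Our main result, Theorem~\ref{thm:main}, states that if $N=2M-1$ is large and either condition holds, then
\[
 \omega(A)\le\exp(-M^c)\max_k\norm{A_k},\qquad c=c(p,\kappa)>0.
\]
Thus a frame that is uniformly well conditioned under a small fraction of erasures is always severely unstable for phase retrieval at the threshold. For suitable $p$ and $\kappa$, both conditions hold for typical Gaussian matrices, and they survive every perturbation of small relative operator norm.

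The theorem does not settle \eqref{eq:conj}. It has $M^c$ in place of $M$, our exponent $c$ is very small, and matrices that fail both conditions are not covered.

The difficulty is that a deterministic matrix has only $N$ rows, while the desired singular value is far smaller than any power of $1/N$. We restrict the range of $A$ to the vectors that vanish on a random set $S$, leaving a space of dimension $k=N^{\gamma'}$ for a small constant $\gamma'$. A sample of about $N/\sqrt k$ rows of this minor approximately determines $S$. Each row therefore carries about $\sqrt k$ bits, far more than the $\log N$ bits of its label. After conditioning on a few rows, the others are nearly independent. Further pivoting turns their entropy into a small-ball estimate for all projections at a polynomial scale.

It remains to pass from a polynomial scale to a stretched-exponential one. We resample one row $x$ along the direction of an independent row $a$. The pair $(x+\lambda a,a)$ has the same law as $(x,a)$, and $\lambda$ carries little information. It follows that each conditional coordinate of $x$ is nearly invariant under $\lambda$ times the fluctuations of $a$. Exchanging $x$ and $a$ makes this relation self-similar, and invariance at all smaller scales follows.

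Several tools are borrowed. Decorrelation by conditioning is due to Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}. The decoder uses Kashin representations \cite{LV}. Lemma~\ref{lem:deloc} is modeled on the treatment of compressible vectors by Rudelson and Vershynin \cite{RV}, and the potentials in Section~\ref{sec:mixing} are of the kind used in \cite{BSS}. The principle that a small entropy gain under convolution forces uniformity across scales is familiar from Hochman's work \cite{Hoc}, although we do not use his theorem. As in \cite{Hag,Shm}, the last step is a second moment over overlapping minors.

Sections~\ref{sec:setup} and~\ref{sec:reduction} fix notation and reduce the problem to one about subspaces. Section~\ref{sec:criterion} proves the small-ball criterion. Sections~\ref{sec:prep}--\ref{sec:smallball} construct a measure to which it applies, and Section~\ref{sec:final} completes the proof. Standard facts are collected in Appendix~\ref{app}.

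\section{Setup}\label{sec:setup}

Norms are Euclidean or operator norms, $P_U$ is the orthogonal projection onto $U$, and $v_F$ is the restriction of $v$ to the coordinates in $F$. We write $H$, $h$ and $I$ for entropy, differential entropy and mutual information.

Let $L_A$ be the optimal lower Lipschitz constant of $x\mapsto|Ax|$ on $\R^M/\{\pm1\}$. By \cite[Theorem~4.3]{BW}, $L_A\le\omega(A)$ and the optimal upper Lipschitz constant is $\norm A$.

\begin{definition}[Spread subspace]
A subspace $V\subset\R^N$ is $(p,\kappa)$-spread if $\norm{v_{F^c}}\ge\norm v/\kappa$ whenever $v\in V$ and $|F|\le pN$.
\end{definition}

For a subspace $V$ put
\[
 \omega_0(V):=\min\{\norm{v_T}:\ v\in V,\ \norm v=1,\ |T|=\dim V\}.
\]
The \emph{shortening} of $V$ at $S$ is $V_S=\{v\in V:v_S=0\}$. The \emph{atoms} of a subspace $U$ are the vectors $b_j(U)=\sqrt N\,P_Ue_j$. They satisfy
\begin{equation}\label{eq:iso}
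 \frac1N\sum_{j=1}^N b_j(U)b_j(U)^\top=P_U .
\end{equation}
Shortening $U$ at $j$ replaces it by $U\cap b_j(U)^\perp$. We call this \emph{pivoting} on $j$.

If $V$ is $(p,\kappa)$-spread and $Y\subset V$ is a nonzero subspace, then
\begin{equation}\label{eq:K}
 \#\Bigl\{j:\ \norm{b_j(Y)}^2>\frac{\dim Y}{2\kappa^2}\Bigr\}>pN .
\end{equation}
Otherwise, applying spreadness to an orthonormal basis of $Y$, with $F$ the set being counted, would give $\kappa^{-2}\dim Y\le\frac12\kappa^{-2}\dim Y$.

\section{Critical-threshold reduction}\label{sec:reduction}

\begin{lemma}[Reduction to a spread subspace]\label{lem:reduction}
Let $N=2M-1$ with $M\ge2$, and let $A\ne0$ satisfy \eqref{eq:nerf} or \eqref{eq:rip}. There is a $(p,\kappa)$-spread subspace $V\subset\R^N$ with $\dim V\ge N/3$ and
\[
 \omega(A)\le2\norm A\,\omega_0(V).
\]
\end{lemma}

\begin{proof}
If $|T|=M$, then $A_{T^c}$ has rank less than $M$, so $\omega(A)\le\smin(A_T)$.

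Under \eqref{eq:nerf}, let $V$ be the range of $A$. It is spread and has dimension $M$. A unit vector $v=Az$ has $\norm z\ge1/\norm A$, so $\smin(A_T)\le\norm A\norm{v_T}$.

Under \eqref{eq:rip}, let $V$ be an $(M-1)$-dimensional subspace of $\ker A^\top$. If $|F|\le pN$ and $y$ is supported on $F$, then $\norm{P_{V^\perp}y}\ge\norm{A^\top y}/\norm A\ge\norm y/\kappa$. Hence $\norm{v_F}^2\le(1-\kappa^{-2})\norm v^2$ on $V$, and $V$ is spread. Choose a unit $v\in V$ and a set $T$ of size $M$ with $\norm{v_{T^c}}=\omega_0(V)$. We may assume that $\omega_0(V)\le1/2$. Then $\norm{v_T}\ge1/2$ and $\norm{A_T^\top v_T}=\norm{A_{T^c}^\top v_{T^c}}\le\norm A\,\omega_0(V)$.
\end{proof}

\section{A small-ball criterion for singular minors}\label{sec:criterion}

This section is independent of the rest of the paper. Its constants depend only on $B$.

\begin{proposition}[Small-ball criterion]\label{prop:criterion}
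For every $B\ge1$ there is $C$ such that the following holds for all large $r$. Let $\mu$ be a probability measure on the unit ball of $\R^r$ such that
\begin{equation}\label{eq:SB}
 \mu\{x:\norm{P_Yx-y}\le r^{-B}\}\le\tfrac{10}9\,2^{-\dim Y}
\end{equation}
for every subspace $Y$ and every $y\in Y$. With probability at least $r^{-C}$, some $r$ out of $16r$ independent samples from $\mu$ form a matrix with least singular value at most $\exp(-r^{1/10}/2)$.
\end{proposition}

Put
\[
 \sigma=\exp(-r^{1/10}),\qquad n=\lfloor\sqrt r\rfloor,\qquad \tau=r^{-B},\qquad \tau_1=\frac{\tau^2}{2r}.
\]
Replace $\mu$ by its convolution with $N(0,\sigma^2I)$. This preserves \eqref{eq:SB}. Outside an event of probability $e^{-r/2}$, a sample moves by at most $2\sigma\sqrt r$ and has norm at most $2$. It therefore suffices to find $r$ of the new samples with least singular value $O(\sigma)$.

Let $a_1,\dots,a_r,x$ be independent samples. Set $X_j=\spn(a_{j+1},\dots,a_r)^\perp$, and let $u_j$ be the unit vector in the direction of $P_{X_j}a_j$. Thus $u_1,\dots,u_j$ is an orthonormal basis of $X_j$. Let $\nu_j(x)$ be the conditional law of $\ip x{u_j}$ given $a_1,\dots,a_r$ and $P_{X_{j-1}}x$. Call a law on $\R$ \emph{concentrated} if some interval of length $\tau_1$ has mass greater than $0.99$.

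\subsection{Fluctuation of the conditional laws}

\begin{lemma}[Conditional anti-concentration]\label{lem:fiber}
For $n/2<j\le n$, the law $\nu_j(x)$ is concentrated with probability $O(r^{-2/5})$.
\end{lemma}

\begin{proof}
Condition on $a_j,\dots,a_r$. By \eqref{eq:SB}, outside an event of probability $O(r2^{-n/2})$ these vectors have norm at most $2$ and each is at distance at least $\tau$ from the span of the others. For $j\le i\le r$, let $v_i$ be a unit vector in their span that is orthogonal to all of them except $a_i$. Then $v_j=\pm u_j$, and the matrix with columns $v_i$ has least singular value at least $\tau/(2\sqrt r)$.

Write $z=P_{X_{j-1}}x$. Let $J(z)$ be the set of $i$ for which the law of $\ip x{v_i}$ given $z$ is concentrated, and let $c_i(z)$ be the midpoint of a corresponding interval. Let $E(z)$ be the set of vectors $x'$ such that $|\ip{x'}{v_i}-c_i(z)|\le\tau_1$ for at least $98\%$ of the indices $i\in J(z)$. Markov's inequality gives $\Pbb\{x\in E(z)\mid z\}\ge1/2$.

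Now fix a value $\zeta$ of $z$. Prescribing some of the numbers $\ip x{v_i}$ to within $\tau_1$ confines the projection of $x$ onto the span of those $v_i$ to a ball of radius $\tau$. There are at most $2^{0.15|J(\zeta)|}$ choices for the exceptional indices, so \eqref{eq:SB} gives
\[
 \mu(E(\zeta))\le2\cdot2^{-0.8|J(\zeta)|}.
\]
Membership in $E(\zeta)$ depends only on $x-z$. Given $x-z$, the Gaussian smoothing bounds the density of $z$ by $\sigma^{-n}$. Integrating over $\norm\zeta\le2$, we obtain
\[
 \Pbb\{|J(z)|\ge m\}\le2e^{-r/2}+4(4/\sigma)^n2^{-0.8m}.
\]
Hence $\Ebb|J(z)|=O(n\log(1/\sigma))=O(r^{3/5})$. The vectors $a_j,\dots,a_r$ are exchangeable, so $\Pbb\{j\in J(z)\}=O(r^{-2/5})$.
\end{proof}

\subsection{Invariance at all small scales}

For a law $\nu$ on $\R$, write $\nu+t$ for its translate and $d_\nu(t)=\TV(\nu,\nu+t)$. The function $d_\nu$ is even and subadditive, and it tends to $1$ at infinity. It is continuous if $\nu$ has a density.

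\begin{lemma}[Translation invariance]\label{lem:invariance}
There is a constant $C$ such that, for $j$ uniform in $(n/2,n]$,
\[
 \Ebb\sup_{|t|\le r^{-C}}d_{\nu_j(x)}(t)=o(1).
\]
\end{lemma}

\begin{proof}
Condition on $a_1,\dots,a_r$. Take a further sample $a$, and replace $x$ and $a$ by their projections onto $X_n$. Let $x'=x+\lambda a$ be a conditionally independent copy of $x$, given $a$ and the line $x+\R a$. Then $(x',a)$ has the same law as $(x,a)$.

The conditional law on the line is a convolution with $N(0,\sigma^2)$, so $h(\lambda\mid x,a)\ge\log\sigma-O(1)$. Comparison with the Cauchy density gives
\[
 h(\lambda)\le O(1)+\Ebb\log(1+\lambda^2)=O(\log(1/\sigma)).
\]
Here we used $|\lambda|\le(\norm x+\norm{x'})/\norm a$ and the Gaussian smoothing of $a$. By symmetry,
\[
 I(\lambda;x,a)=I(\lambda;x',a)=O(r^{1/10}).
\]

Expand both mutual informations by the chain rule in the basis $u_1,\dots,u_n$. The $j$th term of the first is the expected relative entropy, with respect to $\nu_j(x)\otimes\nu_j(a)$, of the law of $(\ip x{u_j},\ip a{u_j})$ given $\lambda$ and the preceding coordinates of $x$ and $a$. The $j$th term of the second is the same with $x'$ in place of $x$. The two conditionings coincide, and the two pairs differ by the shear $(\xi,\alpha)\mapsto(\xi+\lambda\alpha,\alpha)$. Pinsker's inequality therefore gives
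\[
 \Ebb\Delta=O(r^{-1/5}),\qquad
 \Delta:=\int\psi\,d\nu_j(a),\qquad
 \psi(\alpha):=\TV\bigl(\nu_j(x)+\lambda\alpha,\ \nu_j(x')\bigr),
\]
where the expectation includes the choice of $j$.

Put $\eta=r^{-1/10}$. Given $a_{n+1},\dots,a_r$, the pair $(x,a)$ is distributed as the projection of $(x,a_n)$. By Lemma~\ref{lem:fiber}, the law on the line $x+\R a$ is therefore not concentrated with probability $1-o(1)$. When this holds and $\norm a\le2$, we have $|\lambda|\ge\tau_1/4$ with conditional probability at least $0.01$. Consequently, with probability $1-o(1)$ over $a_1,\dots,a_r,x,a,j$, the following hold: $\nu_j(a)$ is not concentrated, some value $\lambda$ satisfies $|\lambda|\ge\tau_1/4$ and $\Delta\le\eta$, and some value $\lambda_*$ does the same with the roles of $x$ and $a$ exchanged. Fix such an outcome, and write $d=d_{\nu_j(x)}$ and $d_*=d_{\nu_j(a)}$.

For all $\alpha$ and $t$ we have $d(\lambda t)\le\psi(\alpha)+\psi(\alpha+t)$. If $d_*(t)\le1/2$, then $\nu_j(a)$ and $\nu_j(a)-t$ have a common part of mass at least $1/2$. Integrating over that part gives $d(\lambda t)\le4\eta$. Combining this with the exchanged statement, we obtain
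\begin{equation}\label{eq:selfsim}
 d(t)\le\tfrac12\ \Longrightarrow\ d(\vartheta t)\le4\eta,
 \qquad \vartheta:=|\lambda\lambda_*|\ge\tau_1^2/16 .
\end{equation}
Moreover, $\{\psi\le200\eta\}$ has $\nu_j(a)$-mass at least $0.995$, so it contains two points at distance at least $\tau_1$. Hence
\[
 \mathcal G:=\{t>0:d(t)\le400\eta\}
\]
contains a number $t_0\ge\tau_1^2/4$.

Let $R$ be the largest power of $2$ not exceeding $1/(800\eta)$. By subadditivity and \eqref{eq:selfsim}, $\mathcal G$ is closed under $t\mapsto2^i\vartheta t$ for $1\le2^i\le R$. Since $\mathcal G$ is bounded, $\vartheta\le1/R$. Also $\mathcal G$ contains $2^i\vartheta^mt_0$ whenever $1\le2^i\le R^m$. Let $m_0=O(1)$ be the least integer with $R^{m_0}\ge1/\vartheta$, and put $t_1=\vartheta^{m_0}t_0\ge r^{-C}$. It follows that $\mathcal G$ meets $[t/2,t]$ for every $0<t\le t_1$.

Let $\rho\le t_1$ be maximal with $d\le1/2$ on $[0,\rho]$. Continuity gives $\rho>0$, and \eqref{eq:selfsim} gives $d\le4\eta$ on $[0,\vartheta\rho]$. By greedy subtraction, every $t\le\min(2\rho,t_1)$ is a sum of at most $\lceil\log_2(2/\vartheta)\rceil$ elements of $\mathcal G$ and a remainder in $[0,\vartheta\rho]$. Thus $d(t)=O(\eta\log r)=o(1)$ for all such $t$. This forces $\rho=t_1$ and proves the lemma.
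\end{proof}

\begin{lemma}[Bounded density in dimension three]\label{lem:density}
Let $\varrho$ be the density of $P_{X_3}x$ given $a_4,\dots,a_r$. There is $\beta=r^{O(1)}$, with $\beta\ge r$, such that $\Pbb\{\varrho(P_{X_3}x)>\beta\}=o(1)$.
\end{lemma}

\begin{proof}
Fix $j$ for which the expectation in Lemma~\ref{lem:invariance} is $o(1)$. With probability $1-o(1)$ over $a_{j+1},\dots,a_r$, there is a set of vectors $a$ of $\mu$-measure $1-o(1)$ with the following properties: $\norm a\le2$, and the law of $P_{X_j}x$ changes by $o(1)$ in total variation under all translations of length at most $r^{-C}$ along $P_{X_j}a$.

Let $a_4,\dots,a_j$ be arbitrary. By \eqref{eq:SB} with $\dim Y=1$, we can successively choose three such vectors whose projections onto $X_3$ are each at distance at least $\tau$ from the span of the preceding ones. The law of $P_{X_3}x$ is then within $o(1)$ of its convolution with the uniform measure on a parallelepiped of volume at least $(r^{-C}\tau/2)^3$. That convolution has density at most $(2r^C/\tau)^3$. Take $\beta$ to be twice this number.
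\end{proof}

\subsection{The second moment}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $W=(w_1,\dots,w_{r-2})$, $y$ and $z$ be independent samples, and put $D=\lceil1/\sigma\rceil$. Partition the projective line of the plane $W^\perp$ into $D$ arcs that have equal mass under the projection of $\mu$. At least $99\%$ of them have length at most $100\pi/D$; call these \emph{short}. Let $P_i$ be the projection onto the three-dimensional space orthogonal to the $w_l$ with $l\ne i$, and let $\varrho_i$ be the density of the corresponding projection of $\mu$.

Call $i$ \emph{good} if $y$ and $z$ project into the same short arc and
\[
 \norm{w_i},\norm y,\norm z\le2,\qquad
 \varrho_i(P_iw_i)\le\beta,\qquad
 \norm{P_iy\wedge P_iz}\ge\beta^{-3}.
\]
Let $g(W,y,z)=D$ if more than half of the indices are good, and let $g=0$ otherwise. If $g>0$, the matrix with rows $W,y,z$ has least singular value $O(\sigma)$.

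The mean $\Ebb g$ is the probability that more than half of the indices are good under the law in which $y$ and $z$ are drawn independently from one uniformly chosen arc. Under this law both $(W,y)$ and $(W,z)$ consist of independent samples. By Lemma~\ref{lem:density}, for each $i$ we therefore have, with probability $1-o(1)$, the norm bounds, $\varrho_i(P_iw_i)\le\beta$, $\varrho_i(P_iz)\le\beta$ and $\norm{P_iy}\ge1/\beta$.

Suppose that these hold, that the arc is short, and that $\norm{P_iy\wedge P_iz}<\beta^{-3}$. Then $P_iz$ is within $O(1/D)$ of the plane spanned by $P_iw_i$ and $P_iy$, and within $\beta^{-2}$ of the line spanned by $P_iy$. This region has volume $O(D^{-1}\beta^{-2})$ in the ball of radius $2$, so the event has probability $O(1/\beta)$. Hence $\Ebb g\ge0.99-o(1)$.

If $i$ is good, then $|\det(P_iw_i,P_iy,P_iz)|=O(1/D)$. This confines $P_iw_i$ to a slab of width $O(\beta^3/D)$. Thus, for any values of the other vectors,
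\begin{equation}\label{eq:private}
 D\,\Pbb_{w_i}\{i\text{ is good}\}=O(\beta^4).
\end{equation}

Take one sample $y$, one sample $z$, and $16$ independent candidates for each $w_i$. Let $Z$ be the average of $g$ over all $16^{r-2}$ choices of $W$. Suppose that two choices agree in fewer than half of the positions and that both have $g>0$. Then each has a good index at which they disagree. Summing over these two indices and applying \eqref{eq:private} twice bounds the mean of the product of the two values of $g$ by $O(r^2\beta^8)$. The other pairs form a fraction at most $2^{-(r-2)}$ of all pairs, and for them the mean of the product is at most $D$. Therefore $\Ebb Z^2=O(r^2\beta^8)$ and
\[
 \Pbb\{Z>0\}\ge\frac{(\Ebb Z)^2}{\Ebb Z^2}\ge r^{-O(1)} .\qedhere
\]
\end{proof}

\section{Preparation of the subspace}\label{sec:prep}

From now on $V\subset\R^N$ is $(p,\kappa)$-spread, $M=\dim V\ge N/3$, and $N$ is large. Constants depend only on $p$ and $\kappa$. We work toward a contradiction from
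\begin{equation}\label{eq:standing}
 \omega_0(V)\ge e^{-L},\qquad L=N^{c_0}.
\end{equation}
Two small constants $\gamma$ and $c_0$ are chosen, in this order, in Section~\ref{sec:final}. By \eqref{eq:standing}, $\dim V_S=M-|S|$ for $|S|\le M$. When $|S|<M$, the atom $b_j(V_S)$ vanishes exactly for $j\in S$.

\begin{lemma}[Delocalization]\label{lem:deloc}
There are a constant $f\in(0,1)$ and a shortening $V_1=V_{S_0}$ with $\dim V_1\ge fN$ such that
\begin{equation}\label{eq:H}
 \norm{v_F}^2\le\norm v^2/200\qquad(v\in V_1,\ |F|\le fN).
\end{equation}
\end{lemma}

\begin{proof}
Let $d=\lfloor\alpha N\rfloor$ for a small constant $\alpha$, and put $q=pd$. Pivot at random until the dimension is $d$. When the current space $U$ has dimension $r$, put $\ell_j=\norm{P_Ue_j}^2$ and choose each $j$ with $\ell_j>0$ with probability at least $\frac12(\ell_j/r+1/N)$.

Fix a unit vector $y\in\R^N$. Put $X=\norm{P_Uy}^2$ and, if $X>0$, $v=P_Uy/\sqrt X$. Pivoting on $j$ multiplies $X$ by $1-v_j^2/\ell_j$. Since $(1-t)^q\le1-\frac12\min(1,qt)$, one step multiplies $X^q$ in expectation by at most
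\[
 1-\frac14\sum_j\min\Bigl(\frac1N,\frac{qv_j^2}r\Bigr).
\]
If more than $pN$ terms equal $1/N$, the sum is at least $p\ge q/r$. Otherwise spreadness makes it at least $q/(\kappa^2r)$. At the end, if $\alpha$ is small enough,
\[
 \Ebb X^q\le\Bigl(\frac{d+1}{M+1}\Bigr)^{q/(4\kappa^2)}\le(800e)^{-q}.
\]
Thus $\Pbb\{X>1/800\}\le e^{-q}$. For small $f$, the union of $\frac12$-nets of the unit spheres of all coordinate subspaces of dimension $\lfloor fN\rfloor$ has fewer than $e^q$ points. Some outcome has $X\le1/800$ at all these points, and \eqref{eq:H} follows.
\end{proof}

Put $\eps_0=p^2f/10^4$, $k_0=\lfloor N^\gamma\rfloor$ and $k_{i+1}=\lfloor k_i^{1/40}\rfloor$.

\begin{lemma}[Removal of large flats]\label{lem:flats}
Every shortening of $V_1$ of dimension $k_0$ has a further shortening $U$, of dimension $k=k_i$ for some $i\le1/\eps_0$, for which there is a set $F\subset[N]$ with the following properties.
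\begin{enumerate}[label=(\alph*)]
\item For every unit $v\in U$, at least $pN/2$ indices $j\in F$ satisfy $|\ip{b_j(U)}v|\ge1/(2\kappa)$.
\item For every subspace $Y\subset U$ with $\dim Y\ge k^{1/40}$, at most $\eps_0N$ indices $j\in F$ satisfy $\norm{b_j(Y)}\le1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $F=[N]$. Suppose that (b) fails in dimension $k_i$. Then the atoms indexed by some $F'\subset F$ with $|F'|>\eps_0N$ lie within $1/k_i$ of a subspace of dimension $k_i-k_{i+1}$. By (A2), we can pivot down to dimension $k_{i+1}$ so that the new atoms satisfy $\sum_{j\in F'}\norm{b_j}^2\le N/k_i$. Remove $F'$ from $F$ and repeat.

The process stops after at most $1/\eps_0$ steps. Pivoting never increases the norm of an atom, so at the end $\sum_{j\notin F}\norm{b_j}^2=o(N)$. Property (a) now follows from \eqref{eq:K} with $Y=\R v$.
\end{proof}

\section{Entropy of a random minor}\label{sec:entropy}

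Choose $S$ uniformly among the subsets of $[N]\setminus S_0$ of size $\dim V_1-k_0$. Apply Lemma~\ref{lem:flats} to $(V_1)_S$ by a fixed rule, and condition on the most likely value of $k$. This conditioning has probability bounded below by a constant. We obtain $U=U(S)$ and $F=F(S)$, and we write $b_j=b_j(U)$. Note that $k$ is at least a fixed power of $N$. We take $c_0$ small enough that $L\le k^{1/2}$.

Call $j$ \emph{regular} if $\norm{b_j}^2\le k^3$. By \eqref{eq:iso}, at most $N/k^2$ indices are irregular. Choose a basis of $U$ of maximal volume among the regular atoms, and let $\Phi:\R^k\to U$ send the coordinate vectors to this basis. Define the \emph{row} with label $j$ to be $y(j)=\Phi^{-1}b_j$. Regular rows lie in $[-1,1]^k$ by (A1). Together with \eqref{eq:K}, this gives
\begin{equation}\label{eq:Phi}
 \norm\Phi\le k^2,\qquad\norm{\Phi^{-1}}\le k.
\end{equation}

Any $k$ nonzero rows with distinct labels form a matrix $Y$ with
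\begin{equation}\label{eq:good}
 \smin(Y)\ge e^{-L}.
\end{equation}
Indeed, given $z\in\R^k$, take $v\in U$ with $\Phi^\top v=z$. Then $\ip{y(j)}z=\sqrt Nv_j$ for all $j$, and $\norm z\le\sqrt N\norm v$. Since $v$ vanishes on $M-k$ other coordinates, \eqref{eq:standing} applies.

A hat denotes rounding to the grid of mesh $2^{-\lceil5L\rceil}\le e^{-3L}$. To draw a \emph{sample}, choose a label $j$ uniformly from $[N]$ and record $\widehat y(j)$ if $j$ is regular and $0$ otherwise. The label itself is not recorded. Let $y_1,y_2,\dots$ be samples drawn with independent labels and the same $S$. Each has entropy $O(kL)$.

Let $\theta$ be an independent uniform point of $[0,k^{-2})^k$, and put $Q_0(y)=\lfloor k^2(y+\theta)\rfloor$, taken coordinatewise.

\subsection{Decoding the shortened set}

\begin{lemma}[Entropy of one row]\label{lem:decode}
For every $s\le\sqrt N$,
\[
 H\bigl(Q_0(y_{s+1})\mid\theta,y_1,\dots,y_s\bigr)\ge c\sqrt k .
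\]
\end{lemma}

\begin{proof}
Deleting the $\lfloor pN\rfloor$ largest coordinates of $v\in V$ shows that $\norm v\le\kappa\norm v_1/\sqrt{pN}$. By the Hahn--Banach theorem, for every $j$ there is $g^{(j)}\in\R^N$ with $\norm{g^{(j)}}_\infty\le\kappa/\sqrt p$ and $\ip{g^{(j)}}v=\sqrt Nv_j$ on $V$. These vectors do not depend on $S$, and
\begin{equation}\label{eq:mean}
 \frac1N\sum_{i=1}^Ng^{(j)}_ib_i=\frac{b_j}{\sqrt N}.
\end{equation}

Draw two fresh batches of $t=\lceil C_0N/\sqrt k\rceil$ samples, each sample with its own independent shift $\theta$. Give a decoder the labels, the shifts and the values $Q_0(y)$. As side information, give it the matrix of $\Phi$ in an orthonormal basis of $U$, and the positions and atoms of the irregular samples, all to precision $N^{-10}$. The side information has entropy
\[
 O\bigl(k^2\log N+t+tk^{-1}\log N\bigr)=o(N).
\]

For a regular sample, the center of its shifted cell is an unbiased estimate of $y$, with independent coordinate errors of size at most $k^{-2}$. Thus the decoder has an estimate $\widetilde b_i$ of each sampled atom. Up to negligible rounding errors it is unbiased, and by \eqref{eq:iso} and \eqref{eq:Phi} its second moment matrix is at most $2I$.

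Let $m_1^{(j)}$ and $m_2^{(j)}$ be the averages of $g_i^{(j)}\widetilde b_i$ over the two batches, and put $T_j=N\ip{m_1^{(j)}}{m_2^{(j)}}$. Given $S$, the two averages are independent. By \eqref{eq:mean}, $T_j$ has mean $\norm{b_j}^2+o(1)$, and
\[
 \Var T_j\le C\Bigl(\frac{N^2k}{t^2}+\frac{N(1+\norm{b_j}^2)}t\Bigr)
 \le\frac{Ck^2}{C_0^2}+C\sqrt k\,(1+\norm{b_j}^2).
\]
Put $J=\{j:T_j\ge k/(4\kappa^2)\}$ and $\eps_1=pf/8$. The atoms indexed by $S$ vanish, whereas more than $pN$ atoms have $\norm{b_j}^2>k/(2\kappa^2)$ by \eqref{eq:K}. For a large constant $C_0$, the inequalities of Chebyshev and Markov show that, with probability at least $1/2$,
\[
 |S\cap J|\le\eps_1N\qquad\text{and}\qquad|J\setminus S_0|\ge pN/2 .
\]
If $J$ were independent of $S$, this event would have probability at most $e^{-cN}$. This is the hypergeometric tail bound, since $|S|\ge fN/2$ and $|S\cap J|$ would have mean at least $2\eps_1N$ before our conditioning on $k$. By (A4), $I(S;J)\ge cN$.

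The labels and shifts are independent of $S$, and $H(y_1,\dots,y_s)=O(\sqrt NkL)=o(N)$. Hence
\[
 cN\le o(N)+2t\,H\bigl(Q_0(y_{s+1})\mid\theta,y_1,\dots,y_s\bigr).\qedhere
\]
\end{proof}

\subsection{Approximate independence}

\begin{lemma}[Conditioning]\label{lem:pin}
One can condition on the values of finitely many samples so that the law $\bar\mu$ of a further sample $y$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $H(Q_0(y)\mid\theta)\ge c\sqrt k$.
\item Let $\Pi$ be any random variable with at most $e^{k^3}$ values that is generated from $S$ and independent randomness. For $\ell\le N^{1/20}$, the joint law of $\Pi$ and $\ell$ further samples is within $N^{-1/40}$ in total variation of $\operatorname{Law}(\Pi)\otimes\bar\mu^{\otimes\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $H_s=H(y_{s+1}\mid y_1,\dots,y_s)$ are nonincreasing and are $O(kL)$. Put $m=\lfloor N^{1/8}\rfloor$. Given the first $s$ samples, the expected total correlation of the next $m$ is at most $m(H_s-H_{s+m})$. Its average over $s\le\sqrt N$ is $O(m^2kL/\sqrt N)\le N^{-1/5}$, provided $\gamma$ is small. Fix $s$ for which it is at most $N^{-1/5}$.

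The entropy in (a) is always $O(k\log k)$. By Lemma~\ref{lem:decode}, (a) therefore holds with probability at least $1/k$ over the first $s$ samples. We may thus fix values for which (a) holds and the total correlation is at most $1$.

The expected relative entropy of the next $m$ samples given $\Pi$, with respect to $\bar\mu^{\otimes m}$, is now at most $1+k^3$. Split these samples into blocks of length $\ell$. By superadditivity and exchangeability, one block contributes at most $(1+k^3)/\lfloor m/\ell\rfloor\le N^{-1/20}$. Pinsker's inequality gives (b).
\end{proof}

We keep this conditioning for the rest of the paper.

\section{From entropy to a small-ball estimate}\label{sec:smallball}

Put $w=\lfloor k^{1/10}\rfloor$. We first find $w$ directions in which a row fluctuates independently. We then pass to a quotient that these directions span.

\subsection{Extraction of boxes}

\begin{proposition}[Box decomposition]\label{prop:box}
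Fix an integer $C_1\ge3$. There are a set $D\subset[k]$, a number $\delta\ge k^{-2-100C_1}$, and a mixture $\int\mu_\xi\,d\pi(\xi)\le2k\,\bar\mu$ of probability measures with the following property.

For each $\xi$ there is a box in $\R^D$ with $2^w$ vertices. Its edges are parallel to the coordinate directions in a $w$-element set $I_\xi\subset D$ and have length at least $\delta/(2k^2)$. Under $\mu_\xi$, the vector $y_D$ is within $\delta k^{-C_1}$ of a vertex in the maximum norm, and each vertex is assigned probability at most $\frac{10}92^{-w}$.
\end{proposition}

\begin{proof}
Let $y\sim\bar\mu$, and order its coordinates by an independent uniform permutation. All entropies below are conditional on the permutation and on $\theta$. Put $\delta_i=k^{-2-iC_1}$ and $Q_i(y)=\lfloor(y+\theta)/\delta_i\rfloor$. These quantizers are nested. Let $g_i(j)$ be the entropy of the first $j$ coordinates of $Q_i(y)$, and let $H_*=c\sqrt k$ be the bound in Lemma~\ref{lem:pin}(a).

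Let $j_i$ be the least $j$ with $g_i(j)\ge2^{-i}H_*$. The numbers $j_i$ are nonincreasing, so some $i<100$ satisfies $j_{i+1}\ge k^{-1/100}j_i$. Fix this $i$, and put
\[
 \delta=\delta_i,\qquad j=j_{i+1}-1,\qquad p_0=k^{0.48}/j.
\]
One coordinate has entropy $O(\log k)$, so $j\ge c\sqrt k/\log k$.

For $n\le j$, call the first $n$ coordinates of $Q_{i+1}(y)$ the \emph{past}. Given the past, a further coordinate of $Q_i(y)$ has entropy at least
\[
 \frac{g_i(j_i)-g_{i+1}(n)}{j_i}\ge\frac{2^{-i-1}H_*}{j_i}\ge\frac{ck^{0.49}}j .
\]
Let $y'$ be a conditionally independent copy of $y$ given the past. By Fano's inequality, $Q_i(y)$ and $Q_i(y')$ differ in that coordinate with probability at least $2p_0$. The shift in that coordinate is independent of $(y,y')$. Hence $y$ and $y'$ differ there by more than $\delta/k^2$ with probability at least $2p_0-k^{-2}\ge p_0$. Call such a coordinate \emph{separated}.

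Let $\phi$ be the conditional probability of separation given the past, averaged over all coordinates outside the past. Since $\Ebb\phi\ge p_0$, there is a power of two $\phi_0\in[p_0/4,1]$ such that
\begin{equation}\label{eq:dyadic}
 \Pbb\{\phi\ge\phi_0\}\ge\frac{cp_0}{\phi_0\log k}.
\end{equation}
Put $m=\lceil4w/\phi_0\rceil$. There are $O(\log k)$ possible values of $m$, and each satisfies $m\le17w/p_0=o(j)$.

We now choose $n$. The increments $\Delta(n)=g_{i+1}(n+1)-g_{i+1}(n)$ are nonincreasing, and $\Delta(n)\le4H_*/j$ for $n\ge j/4$. The next $m$ coordinates of $Q_{i+1}(y)$ have expected total correlation at most $m(\Delta(n)-\Delta(n+m))$ given the past. Averaging over $n\in[j/4,j/2]$, we find one $n$ for which this is $O(m^2H_*j^{-2}\log k)$ for all the possible values of $m$. Fix this $n$ and the corresponding $\phi_0$ and $m$. The ratio of the total correlation to the right side of \eqref{eq:dyadic} is
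\[
 O\Bigl(\frac{w^2H_*\log^2k}{j^2p_0^2}\Bigr)=O(k^{-0.26}\log^2k).
\]

If $\phi\ge\phi_0$, then with probability $1-o(1)$ the separation probabilities of the next $m$ coordinates add up to at least $2w$. This follows from Chebyshev's inequality for sampling without replacement. Call a past \emph{good} if this sum is at least $2w$ and the total correlation is at most $10^{-6}$. By the preceding estimates and Markov's inequality, we can fix the permutation and $\theta$ so that good pasts have $\bar\mu$-probability at least $1/k$. Let $D$ consist of the first $n+m$ coordinates.

Given a good past, let $Z$ and $Z'$ be independent samples from the product of the marginal laws of the next $m$ quantized coordinates. With probability $1-o(1)$, their cells are at least $\delta/(2k^2)$ apart in at least $w$ coordinates. Let $I_\xi$ be the first $w$ of these. Let $\xi$ record the past, the set $I_\xi$, the unordered pairs $\{Z_a,Z'_a\}$ for $a\in I_\xi$, and the other coordinates of $Z$. Given $\xi$, the vector $Z$ is uniform on the vertices of a box.

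By Pinsker's inequality, $y$ can be coupled with $Z$ so that its next $m$ quantized coordinates agree with $Z$ with probability at least $1-10^{-3}$. Keep those $\xi$ for which the conditional probability of agreement is at least $0.9$. Let $\mu_\xi$ be the law of $y$ given $\xi$ and agreement. These measures account for more than half of the mass of each good past, which proves the proposition.
\end{proof}

\subsection{A quotient spanned by the box directions}\label{sec:mixing}

\begin{proposition}[Spanning]\label{prop:mix}
There is a constant $C_2$ with the following property. Let $D\subset[k]$, and let $I$ be a random $w$-element subset of $D$, independent of $S$. There are an integer $r\ge ck^{1/20}$ and a random list $\Pi$ of $k-r$ nonzero rows with distinct labels such that:
\begin{enumerate}[label=(\alph*)]
\item $\Pi$ is generated from $S$ and fresh randomness, independently of $I$, and contains the coordinate vectors $e_a$ for $a\notin D$;
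\item with probability at least $k^{-2}/2$, every $z\perp\Pi$ satisfies $\norm{z_I}\ge k^{-C_2}\norm z$.
\end{enumerate}
\end{proposition}

\begin{proof}
First pivot on the basis atoms $\Phi e_a$ with $a\notin D$. Call the resulting space $U_0$, and let $E$ be the span of the vectors $P_{U_0}\Phi e_a$, $a\in I$. It has dimension $w$. We continue to pivot in two stages. In this proof, $b_j$ denotes an atom of the current space, $r$ denotes its dimension, and $u=b_j/\norm{b_j}$ denotes the direction of the pivot.

\smallskip
\emph{Stage 1: covering a fixed proportion.}
Choose the pivot among the atoms with $\norm{b_j}^2\ge r/2$, with probability proportional to $\norm{b_j}^2$. By \eqref{eq:iso}, index $j$ has probability at most $2\norm{b_j}^2/(rN)$. In particular, $\Ebb uu^\top$ is at most $2/r$ times the identity.

Let $G_r$ be the compression of $P_E$ to the current space. Put $t_{|D|+1}=1$ and $t_r=(1-8/r)t_{r+1}$, and define
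\[
 \phi_r=\tr G_r(G_r+t_{r+1})^{-1},\qquad K=G_r(G_r+t_r)^{-1}.
\]
Initially $\phi_{|D|}=w/2$. Comparing eigenvalues, and then using (A3), we have
\[
 \tr K\ge\phi_r+\frac8r\tr(K-K^2),\qquad
 \phi_{r-1}=\tr K-\frac{u^\top(K-K^2)u}{1-u^\top Ku}.
\]
The last fraction is at most $1$. The pivots with $u^\top Ku\le1/2$ contribute at most $\frac4r\tr(K-K^2)$ to its mean.

Suppose that $\tr K\le fr/4$. Every other possible pivot has $b_j^\top Kb_j>r/4$, so by \eqref{eq:iso} there are at most $fN$ of them. Applying \eqref{eq:H} to the eigenvectors of $K$, we bound their total probability by
\[
 \frac4{rN}\sum_jb_j^\top Kb_j\le\frac{\tr K}{50r},
\]
where the sum runs over these pivots. Therefore $\Ebb\phi_{r-1}\ge(1-\frac1{50r})\phi_r$.

Stop the analysis when $\tr K>fr/4$ or when $r=\lceil k^{1/20}\rceil$. The stopped value of $\phi$ has mean at least $k^{-1/40}w/2$. It is always at most $w$, and it is at most $\lceil k^{1/20}\rceil$ in the second case. Hence the first case has probability at least $1/k$. There is thus a fixed $r_1\ge k^{1/20}$ such that, with probability at least $k^{-2}$, we have $\tr K>fr_1/4$ in dimension $r_1$.

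End Stage 1 in dimension $r_1$. On this event, since $t_{r_1}\ge k^{-9}$, at least $fr_1/8$ eigenvalues of $G_{r_1}$ exceed $k^{-10}$. Thus $G_{r_1}\succeq k^{-10}P_{E_1}$ for a subspace $E_1$ of dimension $d=\lceil fr_1/8\rceil$.

\smallskip
\emph{Stage 2: covering everything.}
Now choose pivots uniformly from the set $F$ of Lemma~\ref{lem:flats}. If the chosen atom is zero, use any nonzero atom instead. Let $G$ be the compression of $P_{E_1}$ to the current space, and put
\[
 B_1=\frac{10^4}{pf},\qquad t=k^{-B_1},\qquad\Lambda=\log\frac1t,\qquad
 \Psi=\log\frac{\det(G+1)}{\det(G+t)}\ge0 .
\]
Initially $\Psi\le(r_1-d)\Lambda+d$. By (A3), a pivot decreases $\Psi$ by
\[
 \log\frac{u^\top(G+t)^{-1}u}{u^\top(G+1)^{-1}u}
 \ge\max\bigl\{0,\ \log u^\top(G+t)^{-1}u\bigr\}.
\]
At most $N/k$ atoms have norm greater than $k$.

Until the dimension reaches $r_2=d+\lceil k^{1/40}\rceil$, the kernel of $G$ has dimension at least $k^{1/40}$. By Lemma~\ref{lem:flats}, with probability at least $1-4\eps_0/p$ the projection of $u$ onto this kernel has norm at least $k^{-2}$. In that case $\Psi$ decreases by at least $(1-4/B_1)\Lambda$. In dimension $r_2$ we therefore have
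\[
 \Ebb\Psi\le\lceil k^{1/40}\rceil\Lambda+d+r_1\Bigl(\frac{4\eps_0}p+\frac4{B_1}\Bigr)\Lambda
 \le\frac p{100}\,r_2\Lambda .
\]

Perform $\lceil r_2/2\rceil$ further steps. Whenever $\lambda_{\min}(G)\le\sqrt t$, apply Lemma~\ref{lem:flats}(a) to a corresponding eigenvector. It shows that $\Psi$ decreases by at least $\Lambda/3$ with probability at least $p/3$. Compression never decreases $\lambda_{\min}(G)$. Since $\Psi\ge0$, the probability $q$ that $\lambda_{\min}(G)\le\sqrt t$ at the end satisfies
\[
 q\cdot\frac{r_2}2\cdot\frac p3\cdot\frac\Lambda3\le\frac p{100}\,r_2\Lambda .
\]
Hence $q<1/2$.

\smallskip
Let $\Pi$ be the list of the rows of all the pivots, and let $r=\lfloor r_2/2\rfloor$ be the final dimension. With probability at least $k^{-2}/2$, every $v$ in the final space has $\norm{P_Ev}^2\ge k^{-10}\sqrt t\,\norm v^2$. The vectors $z\perp\Pi$ are exactly the vectors $\Phi^\top v$ with $v$ in that space. By \eqref{eq:Phi}, $\norm z\le k^2\norm v$. Also by \eqref{eq:Phi}, the vectors $P_{U_0}\Phi e_a$, $a\in I$, form a matrix with least singular value at least $1/k$, so $\norm{z_I}\ge\norm{P_Ev}/k$. This proves (b).
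\end{proof}

\section{Stretched-exponential instability theorem}\label{sec:final}

\begin{theorem}[Spread subspaces]\label{thm:subspace}
For all $p\in(0,1/2)$ and $\kappa\ge1$ there are $c_0>0$ and $N_0$ such that every $(p,\kappa)$-spread subspace $V\subset\R^N$ with $N\ge N_0$ and $\dim V\ge N/3$ satisfies
\[
 \omega_0(V)<\exp(-N^{c_0}).
\]
\end{theorem}

\begin{proof}
Assume \eqref{eq:standing}. Take $C_2$ to be an integer, and apply Proposition~\ref{prop:box} with $C_1=C_2+6$. Then apply Proposition~\ref{prop:mix} with $I=I_\xi$, where $\xi\sim\pi$ is independent of $S$. Let $\widehat\Pi$ be the rounded list. It has at most $e^{k^3}$ possible values.

Put $X=\widehat\Pi^\perp\subset\R^k$. By \eqref{eq:good}, $X$ has dimension $r$, and every unit vector of $X$ is within $ke^{-2L}$ of $\Pi^\perp$. Vectors of $X$ vanish outside $D$. Call $\xi$ \emph{spanning} if
\[
 \norm{z_{I_\xi}}\ge\tfrac12k^{-C_2}\norm z\qquad(z\in X).
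\]
By Proposition~\ref{prop:mix}, with probability at least $k^{-3}$ over $\widehat\Pi$ the spanning indices have $\pi$-measure at least $k^{-3}$. Fix such a list, and let $\mu'$ be the normalized mixture of the corresponding measures $\mu_\xi$. Then $\mu'\le2k^4\bar\mu$.

We verify the small-ball estimate. Let $Y\subset X$ have dimension $d\ge1$, and let $\xi$ be spanning. By (A1), there are $d$ indices $a\in I_\xi$ for which the vectors $P_Ye_a$ form a matrix with least singular value at least $\frac12k^{-C_2-1}$. Two vertices of the box that differ only in these coordinates have projections onto $Y$ at distance at least $\frac14\delta k^{-C_2-3}$. The error in Proposition~\ref{prop:box} is at most $\delta k^{-C_2-5}$ in Euclidean norm. A ball of radius $\delta k^{-C_2-4}$ in $Y$ can therefore receive mass from at most one of the $2^d$ vertices in each such face. Its mass is at most $\frac{10}92^{-d}$.

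It follows that the law of $k^{-1/2}P_Xy$, for $y\sim\mu'$, satisfies \eqref{eq:SB}. Since $r\ge ck^{1/20}$, the exponent $B$ depends only on $p$ and $\kappa$. In particular, $\mu'\{0\}\le2^{1-r}$.

Put $\ell=100rk^4$. Since $\mu'\le2k^4\bar\mu$, a sequence of $\ell$ independent samples from $\bar\mu$ can be coupled to contain $16r$ independent samples from $\mu'$ with probability at least $1/2$. Let $\mathcal E$ be the event that some $r$ nonzero vectors among the $\ell$ samples form a matrix $Y'$ with
\[
 \norm{Y'z}\le\sqrt k\exp(-r^{1/10}/2)
 \quad\text{for some unit vector }z\perp\widehat\Pi .
\]
By Proposition~\ref{prop:criterion}, $\mathcal E$ has probability at least $k^{-C_3}$ under $\operatorname{Law}(\widehat\Pi)\otimes\bar\mu^{\otimes\ell}$. The constant $C_3$ does not depend on $\gamma$ or $c_0$.

Choose $\gamma$ so small that $\ell\le N^{1/20}$ and $k^{C_3}\le N^{1/80}$, in addition to the earlier requirements. Then choose $c_0$ so small that $L\le r^{1/10}/4$. By Lemma~\ref{lem:pin}(b), the actual list and $\ell$ actual samples satisfy $\mathcal E$ with probability at least $N^{-1/80}-N^{-1/40}$. The probability that a sampled label repeats, or equals a label in $\Pi$, is at most $(\ell+k)^2/N$, which is smaller.

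There is thus an outcome in $\mathcal E$ for which all these labels are distinct. Undoing the rounding, we obtain $k$ nonzero rows with distinct labels whose least singular value is at most
\[
 \sqrt k\,e^{-2L}+ke^{-3L}<e^{-L}.
\]
This contradicts \eqref{eq:good}.
\end{proof}

\begin{theorem}[Critical-threshold instability]\label{thm:main}
For all $p\in(0,1/2)$ and $\kappa\ge1$ there are $c>0$ and $M_0$ such that the following holds for $M\ge M_0$. If $A\in\R^{(2M-1)\times M}$ satisfies \eqref{eq:nerf} or \eqref{eq:rip}, then
\[
 L_A\le\omega(A)\le\exp(-M^c)\max_k\norm{A_k}.
\]
In particular, the condition number $\norm A/L_A$ of the phaseless map is at least $\exp(M^c)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:reduction} and Theorem~\ref{thm:subspace} give $\omega(A)\le2\norm A\exp(-N^{c_0})$ with $N=2M-1$. Since $\max_k\norm{A_k}\le\norm A\le\sqrt N\max_k\norm{A_k}$, both assertions hold with $c=c_0/2$.
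\end{proof}

\appendix
\section{Linear-algebraic and entropic facts}\label{app}

\begin{enumerate}[label=(A\arabic*)]
\item \emph{Maximal volume.} Suppose that $m$ vectors span a $d$-dimensional space, and choose $d$ of them with maximal volume. By Cramer's rule, every other vector is a combination of these with coefficients in $[-1,1]$. Consequently, the least singular value of the chosen family is at least $(md)^{-1/2}$ times the $d$th singular value of the whole family.

\item \emph{Volume sampling} \cite{DRVW}. Given vectors $x_j$ and an integer $m$, some $m$ or fewer of them span a space $W$ such that
\[
 \sum_j\dist(x_j,W)^2\le(m+1)\sum_j\dist(x_j,W')^2
\]
for every $m$-dimensional subspace $W'$.

\item \emph{Compression.} Let $G$ be positive definite, let $u$ be a unit vector, and let $G'$ be the compression of $G$ to $u^\perp$. The Schur complement formula gives
\[
 \det G'=(u^\top G^{-1}u)\det G,\qquad
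 \tr(G')^{-1}=\tr G^{-1}-\frac{u^\top G^{-2}u}{u^\top G^{-1}u}.
\]

\item \emph{Information inequalities} \cite{CT}. We use the chain rule, Fano's inequality, and Pinsker's inequality $2\TV(P,Q)^2\le D(P\|Q)$. The total correlation of several random variables is the relative entropy of their joint law with respect to the product of the marginals. Relative entropy with respect to a product measure is at least the sum of the relative entropies of disjoint blocks. Finally, suppose that an event has probability at least $1/2$ under the joint law of $(X,Y)$ and at most $q$ under the product of the marginals. Data processing then gives $I(X;Y)\ge\frac12\log(1/q)-\log2$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BW} R.~Balan and Y.~Wang, Invertibility and robustness of phaseless reconstruction, \emph{Appl. Comput. Harmon. Anal.} 38 (2015), 469--488.

\bibitem{BCMN} A.~S. Bandeira, J.~Cahill, D.~G. Mixon and A.~A. Nelson, Saving phase: injectivity and stability for phase retrieval, \emph{Appl. Comput. Harmon. Anal.} 37 (2014).

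\bibitem{RS101} A.~S. Bandeira, D.~Dmitriev, K.~Lucca, P.~Nizi\'c-Nikolac and A.~R\"odder, Randomstrasse101: Open Problems of 2025, arXiv:2603.29571.

\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012).

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, second edition, Wiley, 2006.

\bibitem{DRVW} A.~Deshpande, L.~Rademacher, S.~Vempala and G.~Wang, Matrix approximation and projective clustering via volume sampling, \emph{Theory Comput.} 2 (2006).

\bibitem{FM} M.~Fickus and D.~G. Mixon, Numerically erasure-robust frames, \emph{Linear Algebra Appl.} 437 (2012); arXiv:1202.4525.

\bibitem{Hag} C.~E. H\"aggblom, Gaussian critical-threshold instability in real phase retrieval, arXiv:2609.28198.

\bibitem{Hoc} M.~Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014).

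\bibitem{LV} Yu.~Lyubarskii and R.~Vershynin, Uncertainty principles and vector quantization, \emph{IEEE Trans. Inform. Theory} 56 (2010).

\bibitem{Mon} A.~Montanari, Estimating random variables from random sparse observations, \emph{Eur. Trans. Telecommun.} 19 (2008).

\bibitem{RSh} L.~Rademacher and C.~Shu, The smoothed complexity of Frank--Wolfe methods via conditioning of random matrices and polytopes, \emph{Math. Stat. Learn.} 5 (2022).

\bibitem{RT} P.~Raghavendra and N.~Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. SODA}, 2012.

\bibitem{RV} M.~Rudelson and R.~Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} 218 (2008).

\bibitem{Shm} Y.~Shmalo, Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem, arXiv:2607.06249.

\bibitem{WHY} S.~Wen, C.~E. H\"aggblom and X.~Yang, Universality of smallest singular values of random row submatrices and phase retrieval problems, arXiv:2611.06736.

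\bibitem{YWS} X.~Yang, S.~Wen and Y.~Shmalo, Extreme least singular values of random row submatrices with bounded-density subgaussian entries, arXiv:2608.07410.

\end{thebibliography}

\end{document}
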